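# Two-loop gluino contributions to electroweak precision observables in the MSSM beyond the ρ-parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluino-exchange correction of order $\alpha\alpha_s$ to the $W$ mass and the leptonic $Z$ observables, so far known only through the $\rho$-parameter, is calculated with its momentum dependence. The result holds at leading power in the inverse squark masses, for arbitrary mass ratios, gluino mass and stop mixing parameter. At this power it completes the $O(\alpha\alpha_s)$ predictions of the MSSM.

## 1 Introduction

Measurements of the $W$ and $Z$ bosons test the electroweak theory at the level of its quantum corrections. A future circular collider aims at a few tenths of an MeV for $M_W$ and a few $10^{-6}$ for the leptonic mixing angle [1]. Top squarks of about 1 TeV are then visible through their virtual effects, and the strong corrections to these effects are needed.

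The MSSM predictions entering global fits were reviewed in [2]. They consist of the full one-loop result [3], the two-loop gluon and gluino corrections to $\Delta\rho$ [4], and the gluon corrections beyond $\Delta\rho$ [5,6]. Two-loop Yukawa terms in $\Delta\rho$ were added later [7]. For heavy superpartners, the oblique parameters and the complete dimension-six matching are known at one loop [8].

One class of order $\alpha\alpha_s$ has remained open: gluino exchange at non-zero momentum. It was not calculated in [5], where it was conjectured that $\Delta\rho$ approximates it well. The most precise predictions still include the gluino only through $\Delta\rho$ [9].

This class is calculated here for heavy squarks. Section 4 gives the result and Section 5 its derivation. Section 6 tests the conjecture of [5].

## 2 MSSM entries

*Squark sector:* The soft masses of a generation are $m_Q,m_U,m_D$, without flavour mixing. Only the top quark mass $m$ is kept. The off-diagonal entry of the stop mass matrix $\mathcal M^2$ is $mX$, where $X$ is the $M_t^{LR}$ of [2] and may be complex. The left-handed diagonal entries of a doublet differ by

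$$\delta=M_W^2\cos2\beta+m^2, \tag{1}$$

with $m^2$ present in the third generation only.

*Gluino:* Its mass $M$ is taken real and non-negative. The couplings are $\sqrt2 g_sT^a(\tilde q_L^*\bar{\tilde g}^aP_Lq-\tilde q_R^*\bar{\tilde g}^aP_Rq)+\text{h.c.}$ We abbreviate

$$\lambda=\frac{2\alpha_s}{3\pi},\qquad \mathcal N=\frac{3}{16\pi^2}.$$

*Renormalization:* The gluino diagrams and their counterterms form a finite, gauge-invariant set [4]. The squark mass matrices are $\overline{\rm DR}$ parameters at the scale $\mu$, while the Standard Model quark loop is expressed by the pole mass. The counterterms in [4] convert the result to the on-shell scheme.

*Mass expansion:* Let $\tilde m$ be the smallest soft mass. Terms of relative order $m^2/\tilde m^2$, $M_Z^2/\tilde m^2$ and $|mX|^2/\tilde m^4$, possibly with logarithms, are dropped. The dependence on $M/\tilde m$, $m_Q/m_U$ and $M_Z/m$ is kept exactly.

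## 3 Precision observables

### 3.1 The ρ-parameter

At order $\alpha\alpha_s$, coloured particles enter leptonic observables only through the vector boson self-energies. Let $\Pi_{ij}(q^2)$ be the transverse current correlators at Euclidean momentum $q$, normalized so that the inverse $W$ propagator is $q^2+M_W^2+g^2\Pi_{11}$. The currents are $T_1$, $T_3$, $Y$, $\gamma=T_3+Y$ and $Z=c_W^2T_3-s_W^2Y$. Define

$$\Delta\rho=\frac{g^2}{M_W^2}\left[\Pi_{11}(0)-\Pi_{33}(0)\right],\qquad F_{ij}(s)={\rm Re}\,\frac{\Pi_{ij}(q^2)-\Pi_{ij}(0)}{q^2}\bigg|_{q^2=-s}. \tag{2}$$

Since $\Delta\rho$ is known, the task is to find the $F_{ij}$.

### 3.2 The vector boson masses

The standard one-insertion relations [10] give

$$\Delta r=-\frac{c_W^2}{s_W^2}\Delta\rho+4\pi\alpha F_{\gamma\gamma}(0)+\frac{g^2}{s_W^2}\left[(c_W^2-s_W^2)F_{11}(M_W^2)-F_{ZZ}(M_Z^2)\right], \tag{3}$$

and $\delta M_W=-\tfrac12M_W\,s_W^2\,\Delta r/(c_W^2-s_W^2)$.

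### 3.3 Z boson observables

The leptonic asymmetries and width are fixed by the effective mixing angle and the normalization factor, whose shifts are

$$\delta s_\ell^2=\frac{s_W^2}{c_W^2-s_W^2}\Big\{g^2F_{3Y}(M_Z^2)+4\pi\alpha c_W^2\left[F_{\gamma\gamma}(0)-F_{\gamma\gamma}(M_Z^2)\right]-c_W^2\Delta\rho\Big\},$$

$$\delta\rho_\ell=\Delta\rho-\frac{g^2}{c_W^2}M_Z^2F'_{ZZ}(M_Z^2). \tag{4}$$

A constant in $F_{YY}$, or a common constant in $F_{11}$ and $F_{33}$, drops out of (3) and (4). Such constants are omitted.

## 4 The gluino contribution

The result is a sum $F=F^{\rm hard}+F^{\rm soft}$. All integrals over $y,r,u,v$ run from 0 to 1, and $\bar y=1-y$, etc. For a squared squark mass $z$ set

$$\Delta=yM^2+\bar yz,\qquad \mathcal L=\ln\frac{\Delta}{y\bar y\mu^2},\qquad l=\ln\frac z{\mu^2},\qquad k=\frac{M^2}z .$$

The subscripts $Q,U,r$ mean $z=m_Q^2$, $m_U^2$ and $z_r=rm_U^2+\bar rm_Q^2$. In each integrand $\mathcal L$ refers to the same $z$ as $\Delta$. Further, $\eta=r\bar r$ and $\varpi=\bar r+3\eta(1+\eta)$. The symbol Pf denotes the finite part: cut the integral at $y=y_0$, drop $1/y_0$ and $\ln y_0$, and let $y_0\to0$.

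*Hard part:* Including the known one-loop terms,

$$F^{\rm hard}_{11}=F^{\rm hard}_{33}=\frac{\mathcal Ns}{60}\sum_{\rm gen}\mathcal W(m_Q^2),\qquad F_{YY}^{\rm hard}=\frac{\mathcal Ns}{540}\sum_{\rm gen}\left[\mathcal W(m_Q^2)+8\mathcal W(m_U^2)+2\mathcal W(m_D^2)\right], \tag{5}$$

$$\frac{F_{3Y}^{\rm hard}}{\mathcal N}=-\frac1{36}\sum_{\rm gen}\delta\,\mathcal S(m_Q^2)-\frac{|mX|^2}{36}\int dr\,\varpi\,\mathcal S'(z_r)+\lambda m^2\left(S_1+M\,{\rm Re}X\,S_2+|X|^2S_3\right). \tag{6}$$

The functions are

$$\mathcal W(z)=\frac1z+\lambda\left\{\frac{(2k-1)l-2k+\frac52}{z}+{\rm Pf}\!\int dy\,\frac{\bar y^2}{\Delta}\left[\frac2{y^2}+\frac3y+4-\frac{50\bar y}9+\frac{20\bar y}3\mathcal L\right]\right\}, \tag{7}$$

$$\mathcal S(z)=\frac1z+2\lambda\left\{\frac{k(l-1)+1}{z}+{\rm Pf}\!\int dy\,\frac{\bar y^2}{\Delta}\left[\frac1{y^2}+\frac1y\right]\right\}, \tag{8}$$

$$\begin{aligned}S_1={}&\frac{l_Q-1}{18m_Q^2}+{\rm Pf}\!\int dy\,\frac{\bar y^2}{\Delta_Q}\left[-\frac1{18y}-\frac7{36}+\frac{5y}9+\frac{1-6y}{18}\mathcal L\right]\\&+\int dy\,\frac{\bar y^2}{\Delta_U}\left[-\frac16+\frac{5y}9+\frac{1-3y}9\mathcal L\right],\end{aligned} \tag{9}$$

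$$\begin{aligned}S_2=\int dr\bigg\{&\frac{\varpi(l_r-2)}{9z_r^2}+{\rm Pf}\!\int dy\,\frac{\bar y^2}{\Delta_r^2}\bigg[-\frac{\varpi}{9y}-\frac{2+\bar r}{18}+\frac{\eta(2\eta-1)}6\\&+y\,\frac{22+5\bar r+4\eta-2\eta^2}{18}-y\,\frac{4+\bar r}9\mathcal L\bigg]\bigg\},\end{aligned} \tag{10}$$

$$S_3=\int dr\,dy\,\frac{\eta\bar y^3}{\Delta_r^2}\left[\frac{\mathcal L}3-\frac49-\frac\eta6\right]. \tag{11}$$

*Soft part:* Define

$$p_L=\frac\lambda6\int dy\,\frac{\bar y^3}{\Delta_Q},\qquad \chi_L=\lambda m^2\int dy\,y\bar y^2\left[\frac1{\Delta_Q}+2M\,{\rm Re}X\int\frac{\bar r\,dr}{\Delta_r^2}\right],$$

$$\chi_X=\lambda|mX|^2\int dr\,dy\,\frac{\eta\bar y^3}{\Delta_r^2}. \tag{12}$$

For $p_R$ and $\chi_R$, replace $m_Q$ in $\Delta_Q$ by the singlet mass and the factor $\bar r$ by $r$. Set $\zeta_L=\chi_R+\chi_X$ and $\zeta_R=\chi_L+\chi_X$. For massless quarks only $p_{L,R}$ remain.

A neutral current with chiral charges $e_L,e_R$ acquires the coupling shifts and the dipole coefficient

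$$\delta e_L=(e_R-e_L)\zeta_L+sp_Le_L,\qquad \delta e_R=(e_L-e_R)\zeta_R+sp_Re_R,\qquad D=\chi_Le_L+\chi_Re_R . \tag{13}$$

For two neutral currents with charges $e$ and $\tilde e$,

$$\begin{aligned}\Pi^{\rm soft}=-\mathcal N\sum_q\int dv\,\ln\frac{m_q^2-v\bar vs}{\mu^2}\Big[&-4v\bar vs\,(\delta e_L\tilde e_L+\delta e_R\tilde e_R)+2m_q^2(\delta e_L-\delta e_R)(\tilde e_L-\tilde e_R)\\&+sD(\tilde e_L+\tilde e_R)+(e\leftrightarrow\tilde e)\Big].\end{aligned} \tag{14}$$

For the charged current, with $m=0$ in the first two generations,

$$\Pi_{11}^{\rm soft}=-\mathcal N\sum_{\rm gen}\int dv\,\ln\frac{vm^2-v\bar vs}{\mu^2}\Big[(2sp_L-\zeta_L)(vm^2-2v\bar vs)+sv\chi_L\Big]. \tag{15}$$

The functions $F^{\rm soft}$ follow from (2).

## 5 Derivation

We use the large-mass expansion [11]. It expresses a diagram as a sum over subgraphs that contain all heavy lines and are one-particle irreducible in the light ones. Each subgraph is Taylor expanded in the light masses and its external momenta. Here there are two: the whole diagram (hard) and the gluino–squark loop (soft).

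We work in $d=2h=4-2\epsilon$ dimensions, write $\hat\ell=\gamma\cdot\ell$, and suppress $\mu$ and the $\overline{\rm MS}$ factors. No gluon occurs, so dimensional reduction and regularization agree.

### 5.1 The gluino–squark loop

The sum of all gluino diagrams is $-3\,{\rm Tr}(S\Sigma)$. Here $S$ is the quark propagator and $\Sigma$ the gluino–squark self-energy, both in an electroweak background field.

Following the proper-time method [12], give the gluino the parameter $y\sigma$ and the squark $t=\bar y\sigma$, and put $\tau=y\bar y\sigma$. The Gaussian loop integral gives

$$\Sigma=-16\pi^2\lambda\int\sigma\,d\sigma\,dy\,(4\pi\sigma)^{-h}e^{-\sigma\Delta}K(\ell). \tag{16}$$

The chirality-conserving part is $K=-i\bar y\hat\ell\,e^{-\tau\ell^2}P_{L,R}$. A mass insertion multiplies it by $-t\delta$. Two mixing insertions multiply it by $|mX|^2t^2\int dr\,\bar r$, where $r$ is the fraction of $t$ spent in the other chirality. The chirality-changing part is $K=MmXt\int dr\,e^{-\tau\ell^2}P_L$ and its conjugate.

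Take the background $n_\mu(a_+e^{iqx}+a_-e^{-iqx})$ with $n^2=1$ and $n\cdot q=0$. Then $\Pi$ is the coefficient of $a_+a_-$. Let $e(u)$ be the squark charge at the fraction $u$ of its proper time.

If the squark momentum changes from $p$ to $p+q$ at $u$, its exponent is $t(p+\bar uq)^2+tu\bar uq^2$. The vertex $-2t\,n\cdot p$ acts as $\partial_n=n\cdot\partial/\partial\ell$, and two vertices act as $\partial_n^2+2t$. Hence, with $w=|u-u'|$,

$$K^{(1)}=\int du\,e(u)\,e^{-tu\bar uq^2}\,\partial_nK(\ell+\bar uq),$$

$$K^{(2)}=\int du\,du'\,e(u)e(u')\,e^{-tw\bar wq^2}(\partial_n^2+2t)K(\ell+wq)-2t\int du\,e(u)^2K(\ell). \tag{17}$$

The second expression is symmetrized in $q\to-q$. Its last term is the seagull vertex.

### 5.2 The hard part

The hard part is a local gauge-invariant functional, and the terms entering $F$ contain at most two Higgs fields. Two doublets cannot carry isospin 2, so $F_{11}^{\rm hard}=F_{33}^{\rm hard}$ and neutral currents suffice.

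Let $e$ be the charge of one chirality ("outer") and $e'=e+f$ that of the other ("inner"). Write $P_e=\ell+eA$. Expanding $S=(i\hat P+m)^{-1}$ in $m$ leaves five terms:

| Term | Weight | Quark line | $(I,c)$ | Factor $E$ | $j$ |
|---|---|---|---|---|---|
| massless | $-2\bar y$ | $\hat P_e^{-1}$ | $(I_0,1)$ | $-2y\bar y^2q^4$ | 1 |
| $\delta$ | $2\bar yt\delta$ | $\hat P_e^{-1}$ | $(I_0,1)$ | $2\bar y^2\delta q^2$ | 1 |
| $X^2$ | $-2\bar yt^2\lvert mX\rvert^2\int dr\,\bar r$ | $\hat P_e^{-1}$ | $(I_0,1)$ | $-2\bar y^3\lvert mX\rvert^2q^2\int dr\,\bar r$ | 2 |
| $m^2$ | $2\bar ym^2$ | $(\hat P_e\hat P_{e'}\hat P_e)^{-1}$ | $(I_1,2)$ | $2y\bar y^2m^2q^2/(1-\epsilon)$ | 1 |
| $mX$ | $4tm^2M\,{\rm Re}X\int dr$ | $(\hat P_{e'}\hat P_e)^{-1}$ | $(I_1,1)$ | $4y\bar y^2m^2M\,{\rm Re}X\,q^2\int dr/(1-\epsilon)$ | 2 |

The last three columns are used below. Each weight multiplies a bracket $\mathcal B$. This is the coefficient of $a_+a_-$ in the momentum integral of $\frac14{\rm tr}$ of the quark line times $\hat\ell e^{-\tau\ell^2}$ (times $e^{-\tau\ell^2}$ in the last row), with the insertions (17). We split $\mathcal B=\mathcal B_2+\mathcal B_1+\mathcal B_0$ by the number of vertices on the quark line.

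Let $L$ be the argument of $K$, and define

$$b=n\cdot L,\qquad D_i=(L-\bar uq)^2,\qquad D_o=(L+uq)^2,$$

$$T=2b^2+\tfrac12(q^2-D_i-D_o),\qquad T'=T-2\tau b^2(uD_i+\bar uD_o).$$

The traces give the following integrands. Each is to be integrated with $\int_Le^{-\tau L^2}/(D_iD_o)$. In $\mathcal B_2$ one sets $u=1$, and $\mathcal B_1$ carries in addition $\int du\,e^{-tu\bar uq^2}$.

| Term | $\mathcal B_2$ | $\mathcal B_1$ |
|---|---|---|
| massless, $\delta$, $X^2$ | $2e^2T$ | $-2e\,e(u)\,T'$ |
| $m^2$ | $2\left[(2e^2+e'^2)T/D_i+e^2T/D_o+2ee'\right]$ | $-2e\left[eT'(1/D_i+1/D_o)+e'(1-2\tau b^2)\right]$ |
| $mX$ | $2\left[(e^2+e'^2)T/D_i+ee'\right]$ | $4(e+e')\,e(u)\,\tau b^2$ |

With $\xi=\tau q^2$, one Feynman parameter reduces everything to

$$\int_L\frac{e^{-\tau L^2}\{1,\;b^2\}}{[(L+\nu q)^2]^c}=\Big\{I_c\,{}_1F_1(c;h;-\nu^2\xi),\;\frac{I_{c-1}}{2h}\,{}_1F_1(c;h+1;-\nu^2\xi)\Big\},\qquad I_c=\frac{(4\pi\tau)^{-h}\tau^c}{(h-1)\cdots(h-c)}. \tag{18}$$

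In particular, with $(I,c)$ from the first table,

$$\frac{\mathcal B_0}{I\tau}=\int du\,du'\,e(u)e(u')\,e^{-w\bar w\xi/y}\left[\frac2y\,{}_1F_1(c;h;-w^2\xi)-\frac{2c}h\,{}_1F_1(c+1;h+1;-w^2\xi)\right]-\frac2y\int du\,e(u)^2 . \tag{19}$$

*Massless term:* In units of $I_0\tau$, and with $\omega=u\bar u$, the two integrals needed are

$$T\big|_{u=1}\to-\frac1h+\frac{\xi}{(h+1)(h-2)}-\frac{\xi^2}{h(h+2)(h-3)},$$

$$\begin{aligned}-T'\to{}&\frac2h-\frac{\xi}{h+1}\left[\frac{1-4\omega}{h}+\frac1{h-2}\right]\\&+\frac{\xi^2}{h(h+2)}\left[\frac{1-5\omega+6\omega^2}{h+1}+\frac1{h-3}-\frac{(3h+2)\,\omega}{(h+1)(h-2)}\right].\end{aligned} \tag{20}$$

Integrating over $u$ and adding (19) gives

$$\frac{\mathcal B}{e^2I_0\tau}=\xi V+2\xi^2\left[\frac1{60y^3}+\frac1{20hy^2}+\frac{3h-1-5y}{15h(h+1)(h-2)y}\right],\qquad V=-\frac1{3y^2}-\frac2{3hy}. \tag{21}$$

The $\xi^2$ term leads to $\mathcal W$. The term $V$, with the weight of the $\delta$ insertion, leads to $\mathcal S$.

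*Terms with a chirality change:* Write the order $\xi$ as $I\tau\xi\,(e^2B_{ee}+2efB_{ef}+f^2B_{ff})$, and abbreviate

$$U=\frac1{3y^2}+\frac1{3hy}+\frac2{3h(h-2)},\qquad G=\frac1{h(h-2)(h-3)}.$$

For the $X^2$ term,

$$B_{ee}=V,\qquad B_{ef}=-rU,\qquad B_{ff}=-\frac{r^3(2-r)}{3y^2}+\frac{2r^3\bar r}{3hy}+\frac{2r^4}{3h(h+1)}. \tag{22}$$

For the $m^2$ term,

$$B_{ee}=V-\frac2{3hy}+4G,\qquad B_{ef}=\frac1{3h(h-2)y}+2G,\qquad B_{ff}=\frac{2h(h-1)}{h+1}\,G. \tag{23}$$

For the $mX$ term,

$$B_{ee}=V+4G,\qquad B_{ef}=-rU-\frac1{6hy}+\frac{h+3}3\,G,$$

$$B_{ef}-B_{ff}=-\frac{\eta(1+\eta)}{3y^2}+\frac{4\eta^2-2\eta-1}{6hy}+\frac{2\eta(2-\eta)}{3h(h+1)}-\frac1{h(h-3)}-\frac{2h-1}{3h(h+1)(h-2)}. \tag{24}$$

The top charges select the following combinations in $\Pi_{3Y}$:

- outer $L$: $\frac1{12}B_{ee}+\frac16B_{ef}-\frac14B_{ff}$;
- outer $R$: $\frac13B_{ef}-\frac14B_{ff}$, with $r\leftrightarrow\bar r$ in the $X^2$ term.

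The $mX$ term is counted once, with outer $L$. In the $X^2$ term the two chiralities, including their weights $\bar r$ and $r$, add up to

$$\frac{\varpi V}{12}-\eta\left[\frac1{3h(h-2)}+\frac{1-3\eta}{6h(h+1)}\right].$$

The first piece is proportional to the $z$-derivative of the $\delta$ term and gives $\mathcal S'$. The second gives $S_3$.

After the $\sigma$ integration, each term contributes

$$\lambda\mathcal N\,\Gamma(j+2\epsilon)\int dy\,(y\bar y)^\epsilon\,E\,\Delta^{-j-2\epsilon}B, \tag{25}$$

where $B$ is the relevant coefficient in (21)–(24).

### 5.3 The soft part

Here $\Sigma$ is expanded in the quark momenta and becomes a sum of local operators. Operators proportional to the quark equation of motion cancel the propagator and leave scaleless integrals. Mass and field renormalizations are absorbed in the Standard Model quark loop. Vertices with two vector bosons do not contribute to $F$ at this power. The on-shell one-boson vertex is therefore sufficient.

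On shell, $L^2=-m^2-u\bar uq^2$, and $i\hat LP_{L,R}$ averages over $u$ to $-m/2$. The vertex $K^{(1)}$ and the external-leg factors then give

$$i\hat nP_L\left[(e_R-e_L)\chi_X-(q^2p_L+\chi_L+\chi_R)\,e_L\right]+(L\leftrightarrow R)+\frac{n\cdot\ell}{m}\,D. \tag{26}$$

A CP-odd dipole has been omitted, since it does not enter $\Pi$. The coefficients are those of (12), with $\Delta^{-j}$ replaced by $\Gamma(j+\epsilon)\Delta^{-j-\epsilon}$.

The Gordon identity $n\cdot\ell=im\hat n-\frac12\hat q\hat n$ turns (26) into the shifts (13) and a dipole vertex $-D\hat q\hat n/2m$. With $\Lambda=m^2+v\bar vq^2$, the quark loop including one dipole vertex is

$$\mathcal N\,\Gamma(\epsilon)\int dv\,\Lambda^{-\epsilon}\left[4v\bar vq^2(e_L^2+e_R^2)+2m^2(e_L-e_R)^2-2q^2D(e_L+e_R)\right]. \tag{27}$$

Varying the charges in (27) and taking the finite part gives (14).

By $SU(2)$ invariance the $W$ vertex is multiplied by $1-\zeta_L/2-q^2p_L$ and has the dipole coefficient $\chi_L$. The top–bottom loop with these vertices gives (15).

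### 5.4 Cancellation of the poles

*Infrared poles:* The factors $1/(h-2)=-1/\epsilon$ in the hard part cancel against $\Gamma(\epsilon)$ in (27), at each value of $y$ and $r$. Since

$$\frac1\epsilon\left[\Gamma(j+2\epsilon)(y\bar y)^\epsilon\Delta^{-2\epsilon}-\Gamma(j+\epsilon)\Delta^{-\epsilon}\right]\to j-1-\mathcal L,$$

one expands the coefficient of such a pole in (25) to first order in $\epsilon$, and then replaces $1/\epsilon$ by $j-1-\mathcal L$.

*Ultraviolet poles:* These come from $y\to0$. After field rescaling, the gluino counterterm of the squark mass matrix is

$$\delta\mathcal M^2=-\frac\lambda\epsilon\left(2M^2+2m^2-\mathcal M^2-2mM\sigma_1\right), \tag{28}$$

where $\sigma_1$ is the Pauli matrix in $L$–$R$ space. It is inserted into the one-loop squark result

$$\mathcal N\,\Gamma(1+\epsilon)\left\{-\frac{e^2}{z^{1+\epsilon}}\left(\frac{q^4}{30}+\frac{q^2\delta}3\right)+2(1+\epsilon)\,q^2|mX|^2\int\frac{dr}{z_r^{2+\epsilon}}\int du\,du'\,e(u)e(u')\,w\bar w\right\}. \tag{29}$$

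The integral (25) equals its finite part Pf plus $1/\epsilon$ times the coefficient of $y^{\epsilon-1}$. For $\mathcal S$, this pole term and the counterterm are

$$\frac{2\lambda}{\epsilon}z^{-1-2\epsilon}\left[-k+\epsilon\left(\tfrac32-2k\right)\right],\qquad \frac\lambda\epsilon z^{-1-\epsilon}\left[2k+\epsilon(2k-1)\right].$$

Their sum is the first term in braces in (8), multiplied by $2\lambda$. The terms outside the $y$-integrals in (7), (9) and (10) arise in the same way. No double pole occurs. This establishes (5)–(15).

### 5.5 Checks

Besides the cancellation of all poles, the result passes four analytic tests.

(i) The $\xi^0$ terms vanish for a conserved current.

(ii) The three coefficients $B_{ee}$ follow independently from the propagators in a constant magnetic field [12]. The squark heat kernel gives $-1/(3y^2)-2c/(3hy)$. The quark propagator gives $0$, $4G$ and $4G$ in (22)–(24).

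(iii) For $M\to\infty$, let $L_M=\ln(M^2/\mu^2)$. The hard part then reduces, including its constant terms, to the one-loop result with the threshold shift
$$\lambda\left[(2M^2+2m^2-2mM\sigma_1)(1-L_M)-\mathcal M^2\left(\tfrac12-L_M\right)\right]$$
of the squark mass matrix.

(iv) The massless term $\xi V$, with its counterterm, has the overall pole $-\lambda\mathcal Ne^2q^2/2\epsilon$ for every $M^2/z$. This is the gluino Yukawa term of the two-loop gauge $\beta$-function [13].

## 6 Comparison with the ρ-parameter approximation

Take all soft masses and $\mu$ equal to $M$, with real $x=X/M$ and $L_t=\ln(M^2/m^2)$. In units $M=1$, the integrals (7)–(11) are

$$\mathcal W=1-\frac\lambda6,\quad \mathcal S=1-3\lambda,\quad -\mathcal S'=1-\frac{14\lambda}3,\quad S_1=\frac1{36},\quad S_2=-\frac{143}{2160},\quad S_3=\frac1{80}.$$

*Light flavours:* The gluino multiplies the $s$-dependent squark term in $F$ by $1+\lambda\left[\frac{47}{18}+\frac53\ln(M^2/s)\right]$. This is a 20% increase at $s=M_Z^2$ for $M=1$ TeV and $\alpha_s=0.09$.

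*Top sector:* The terms of leading order in $m^2$ are

$$F_{3Y}=\frac{\mathcal Nm^2}{M^2}\left\{-\frac1{36}+\frac{11x^2}{360}+\lambda\left[\frac1{12}-\frac{203x+311x^2}{2160}+\frac{x^2-3x}{72}L_t\right]\right\}, \tag{30}$$

$$F_{11}-F_{33}=-\frac{\lambda\mathcal Nm^2}{M^2}\,\frac{34+25x+8x^2}{432}. \tag{31}$$

At one loop, the squark contribution to $F_{11}-F_{33}$ at $s=0$ starts at order $1/M^4$. The gluino generates it at order $1/M^2$.

*The ρ-parameter:* The comparison requires the known gluino part of $\Delta\rho$ [4] in the present scheme. Write $\Delta\rho=-g^2\mathcal P/4M_W^2$. Here $\mathcal P$ is the left-handed correlator at $q=0$, with each of the two arcs between the vertices replaced by its top-minus-bottom difference.

Scale out $m^4/M^2$, and let $\ell$, $p$ and $\kappa=\ell-p$ be the quark, squark and gluino momenta. Put

$$g_0=\frac1{p^2+1},\qquad g_1=x^2g_0^3-g_0^2,\qquad u_1=\frac{g_1}{\ell^2}-\frac{g_0}{\ell^4},\qquad u_2=\frac{xg_0^2}{\ell^2}.$$

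With the measure $48\pi^2\lambda\,(4/h)\int_\ell\int_p(\kappa^2+1)^{-1}$, the hard integrands for zero, one and two vertices on the quark line are

$$\begin{aligned}\mathcal P_0:&\quad 2p^2g_1\left[(\ell\kappa)\left(\frac{g_0^2}{\ell^4}-\frac{2g_0g_1+x^2g_0^4}{\ell^2}\right)+\frac{2xg_0^3}{\ell^2}\right],\\
\mathcal P_1:&\quad u_1^2\left[\ell^2(p\kappa)-2(\ell p)(\ell\kappa)\right]+2u_1u_2(\ell p)+u_2^2(p\kappa),\\
\mathcal P_2:&\quad (h-1)\left[(\ell\kappa)\left(\frac{3g_0}{\ell^8}-\frac{g_1}{\ell^6}\right)+\frac{2xg_0^2}{\ell^6}\right].\end{aligned}$$

The proper-time integrals are Beta functions. After subtracting the squark self-energy and vertex poles, one finds in units of $\lambda\mathcal Nm^4/M^2$

$$\begin{aligned}\mathcal P_0&=\tfrac{10}9-\tfrac29x-\tfrac{23}{36}x^2+\tfrac{13}{90}x^3+\tfrac5{24}x^4,\\
\mathcal P_1&=\tfrac1\epsilon\left(\tfrac23+\tfrac16x\right)-\tfrac79+\tfrac1{12}x+\tfrac29x^2+\tfrac1{12}x^3+\tfrac1{180}x^4,\\
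\mathcal P_2&=\tfrac1\epsilon\left(-\tfrac16+\tfrac13x+\tfrac14x^2\right)+\tfrac1{36}-\tfrac1{18}x+\tfrac1{24}x^2,\\
\mathcal P_{\rm soft}&=-\tfrac14\left(\tfrac1\epsilon+L_t\right)(2+2x+x^2)+\tfrac1{12}-\tfrac5{12}x-\tfrac5{24}x^2 .\end{aligned}$$

The last line comes from the loops of Section 5.3 at $s=0$. The poles cancel, which is a further test of $\zeta_{L,R}$. Together with the one-loop term,

$$\begin{aligned}\Delta\rho=\frac{g^2\mathcal Nm^4}{M_W^2M^2}\bigg\{&\frac{10-5x^2+x^4}{120}\\&+\lambda\left[-\frac19+\frac{11x}{72}+\frac{7x^2}{48}-\frac{41x^3}{720}-\frac{77x^4}{1440}+\frac{2+2x+x^2}{16}L_t\right]\bigg\}.\end{aligned} \tag{32}$$

The table evaluates (30)–(32), that is, the leading terms in $m$ only. The inputs are $M=1$ TeV, $m=165$ GeV, $\alpha_s=0.09$, $g^2=0.426$ and $s_W^2=0.223$.

| $x$ | $-2$ | $-1$ | $0$ | $1$ | $2$ |
|---|---|---|---|---|---|
| $\delta M_W$, one loop [MeV] | 1.94 | 2.60 | 4.56 | 2.60 | 1.94 |
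| $\delta M_W$, gluino via $\Delta\rho$ [MeV] | 0.22 | 0.11 | 0.34 | 1.20 | 1.72 |
| $\delta M_W$, new gluino terms [MeV] | $-0.020$ | $-0.025$ | 0.002 | 0.061 | 0.152 |
| $10^6\,\delta s_\ell^2$, new gluino terms | 0.33 | 0.40 | 0.14 | $-0.43$ | $-1.32$ |

At these points the $\rho$-parameter reproduces the gluino shift of $M_W$ up to corrections between 1% and 23%. This supports the conjecture of [5] at that level of accuracy. The approximation fails near $x=-2.45$, where the gluino part of $\Delta\rho$ changes sign. At $x=2$ the new terms amount to 8% of the entire one-loop shift.

## 7 Conclusions

Equations (5)–(15) give the momentum-dependent gluino contribution to $M_W$ and to the leptonic $Z$ observables. Together with [4–6], they complete the order $\alpha\alpha_s$ for these observables at leading power in the squark masses. They also generate a difference between the charged and neutral self-energy slopes that is absent at this power at one loop.

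For TeV stops with large positive mixing, the new terms are about 0.15 MeV in $M_W$ and $10^{-6}$ in $s_\ell^2$. They are far below present errors and leave current global fits unchanged, but they approach the precision planned for future colliders. Higher powers of $1/\tilde m^2$, sbottom mixing and flavour violation are not included.
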